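# Lie 2-groups from loop group extensions over arbitrary connected Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludewig and Waldorf build a strict Lie 2-group from any disjoint commutative central extension of a based loop group, and prove that disjoint commutativity is automatic over simply connected semisimple Lie groups. We replace these sufficient conditions by necessary and sufficient ones, valid for every connected Lie group. We determine the groups for which disjoint commutativity is automatic, the central extensions that carry a crossed module action of the path group, and when that action is unique. We also classify the resulting 2-groups. Some of them cannot be obtained from the canonical construction.

## 1 Introduction

Baez, Crans, Stevenson and Schreiber [BCSS] presented the string 2-group by a crossed module, in which a central extension of a based loop group maps to a group of paths. Ludewig and Waldorf [LW1] traced this construction back to a property studied in [Wa]. A central extension by $\mathrm U(1)$ of the loop group $LG$, or of the based loop group $\Omega G$, is *disjoint commutative* if lifts of disjointly supported loops commute. They prove that this is automatic if $G$ is semisimple and simply connected. They also prove that a disjoint commutative extension determines a canonical crossed module, whose action is unique if $G$ is semisimple.

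In this paper we find the exact range of these statements. Let $G$ be any connected finite-dimensional Lie group, with Lie algebra $\mathfrak g$. Let $\Lambda$ be the kernel of the exponential map of a maximal torus in a maximal compact subgroup, and let $\Lambda_0\subset\Lambda$ be the coroot lattice, so that $\pi_1(G)=\Lambda/\Lambda_0$. A *level* is an invariant symmetric bilinear form $\kappa$ on $\mathfrak g$ with $\kappa(\mu,\mu)\in2\mathbb Z$ for all $\mu\in\Lambda_0$. It defines a quadratic form
$$q_\kappa:\pi_1(G)\to \mathrm U(1),\qquad q_\kappa([\lambda])=\exp\big(\pi i\,\kappa(\lambda,\lambda)\big),$$
and we write $Q(G)$ for the group of all these forms. Our first result, proved in Section 2.5, is the sharp form of [LW1, Thm. 1.1].

**Theorem 1.1.** *Let $G$ be a connected Lie group.*

*(a) All central extensions of $LG$ are disjoint commutative if and only if $\mathfrak g$ is perfect, $\pi_1(G)$ is cyclic, and $Q(G)$ has no element of order two.*

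*(b) All central extensions of $\Omega G$ are disjoint commutative if and only if $\mathfrak g$ is perfect, $\pi_1(G)$ is cyclic, and $Q(G)$ is trivial.*

Thus neither semisimplicity nor simple connectivity is needed. The proof also answers, in the negative, a question left open in [LW1, §2.4]; see Corollary 2.5.4.

We turn to crossed modules. Let $P_eG$ be the group of paths $[0,\pi]\to G$ that start at $e$ and are flat at both ends, and let $\Omega_{(0,\pi)}G$ be the subgroup of closed paths. Consider a central extension of this subgroup. For $0<a<\pi$, commutators of lifts pair the loops supported in $[0,a]$ with the loops supported in $[a,\pi]$. We call the extension *weakly disjoint commutative* if, for every $a$, this pairing extends to a smooth bihomomorphism whose second argument ranges over all *paths* supported in $[a,\pi]$. The next two results, proved in Section 3.2, sharpen [LW1, Thm. 1.2].

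**Theorem 1.2.** *Let $G$ be a connected Lie group and $E$ a central extension of $\Omega_{(0,\pi)}G$. The homomorphism $t:E\to P_eG$ admits a crossed module action if and only if $E$ is weakly disjoint commutative. If $\mathfrak g$ is perfect, this is equivalent to disjoint commutativity. When an action exists, it is unique if and only if $[G,G]$ is dense in $G$.*

**Corollary 1.3.** *Every central extension of $\Omega_{(0,\pi)}G$ admits a crossed module action if and only if one of the following holds:*

*(i) $[G,G]$ is closed and simply connected;*

*(ii) $\pi_1(G)$ is cyclic, $Q(G)$ is trivial, and $\pi_1(G)$ is finite or $\mathfrak g$ is perfect.*

Case (i) includes all simply connected groups, all connected abelian groups, and $\mathrm U(n)$. For these groups no commutativity assumption is required.

A fusion factorization [KW] allows one to realize the morphisms of the 2-group inside the central extension. By [LW1, Thm. 1.4], one exists if $G$ is semisimple and simply connected. In Section 3.3 we show that the fundamental group plays no role.

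**Theorem 1.4.** *All central extensions of $\Omega G$ have a fusion factorization if and only if $H^1(\mathfrak g,\mathfrak g^*)=0$. A fusion factorization, if it exists, is unique if and only if $\mathfrak g$ is perfect.*

Finally, we determine which 2-groups occur. Put $\mathfrak a=\mathfrak g/[\mathfrak g,\mathfrak g]$. Let $\mathcal D(G)$ be the group of pairs $(\kappa,\chi)$, where $\kappa$ is an invariant symmetric bilinear form and $\chi:\pi_1(G)\to\mathfrak a^*$, $p\mapsto\chi_p$, is a homomorphism, such that
$$\tfrac12\kappa(\lambda,\lambda)-\chi_{[\lambda]}(\lambda)\in\mathbb Z\qquad\text{for all }\lambda\in\Lambda .$$
Sections 3.4 and 4 prove the following.

**Theorem 1.5.** *The crossed modules $E\to P_eG$ are classified, up to equivalence of extensions of $G$ by $B\mathrm U(1)$, by the cokernel of an explicit homomorphism $\delta:H^1(\mathfrak g,\mathfrak g^*)\to\mathcal D(G)$. The canonical crossed modules of disjoint commutative extensions represent exactly the classes of the pairs $(\kappa,0)$. These are all classes if $G$ is compact or semisimple, but not in general.*

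The proofs rest on a description of all central extensions of the based loop group (Theorem 2.4.3), and several ingredients have precedents. The obstruction bihomomorphism on $\pi_1(G)$ comes from [LW1]. For compact simple $G$, Toledano Laredo [TL] classified the central extensions of $LG$. Proposition 2.3.2 follows his construction, and the compact simple case of Theorem 1.1(a) can be extracted from his work. The form $q_\kappa$ is familiar from simple current extensions [He] and from Drinfel'd centres of string 2-groups [We]. Section 2.4 is related to the description of cocycles on current algebras by Neeb and Wagemann [NW], but we give direct proofs.

## 2 Central extensions of loop groups

After fixing notation, we construct a family of standard extensions and reduce arbitrary extensions to these. Section 2.5 applies the result to disjoint commutativity.

### 2.1 Groups of loops and paths

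Let $\tilde G$ be the universal cover of $G$, and put $\Pi=\pi_1(G)\subset\tilde G$. Homomorphisms of Lie groups are smooth, and multilinear forms are continuous. We set $S^1=\mathbb R/2\pi\mathbb Z$ and $LG=C^\infty(S^1,G)$. A map is *flat* at a point if all its derivatives vanish there.

The group $\Omega_{(a,a')}G$ consists of the loops that equal $e$ outside $(a,a')$ and are flat at $a$ and $a'$, and $\Omega G=\Omega_{(0,2\pi)}G$. We say that $\gamma$ *precedes* $\eta$ if $\gamma\in\Omega_{(0,a)}G$ and $\eta\in\Omega_{(a,2\pi)}G$ for some $a$. We abbreviate
$$P=P_eG,\qquad H=\Omega_{(0,\pi)}G,$$
with Lie algebras $\mathfrak p$ and $\mathfrak h$. The paths that equal $e$ on $[0,a]$ form a subgroup $P_a\subset P$.

The group $P$ is contractible, and it is a principal $H$-bundle over $G$. Since $\pi_2(G)=0$, the identity component $H_0$ is simply connected. Moreover, $P/H_0=\tilde G$ and $H/H_0=\Pi$; we write $[\eta]\in\tilde G$ for the class of $\eta$. The same statements hold for $\Omega_{(a,\pi)}G\subset P_a$.

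We fix smooth functions $u,v:[0,\pi]\to[0,1]$ such that $u=0$ near $0$, $u=1$ near $[\pi/2,\pi]$, $v=0$ near $[0,\pi/2]$, and $v=1$ near $\pi$. Then
$$uv=v,\qquad \textstyle\int u'(v-u)=-\tfrac12 .$$
For $\lambda\in\Lambda$ we put $\gamma_\lambda=\exp(u\lambda)$ and $\eta_\lambda=\exp(v\lambda)$. Both loops have class $[\lambda]$, and $\gamma_\lambda$ precedes $\eta_\mu$ for all $\lambda,\mu$.

A bar denotes the projection $\mathfrak g\to\mathfrak a$, or the homomorphism $\tilde G\to\mathfrak a$ integrating it. Thus $\mathfrak a^*=\mathrm{Hom}(\tilde G,\mathbb R)$. Lifting $\eta\in P$ to $\tilde G$ and projecting gives a path $\bar\eta$ in $\mathfrak a$, and we obtain a homomorphism
$$P\to\mathfrak h_{\rm ab}:=\Omega_{(0,\pi)}\mathfrak a,\qquad \eta\mapsto\eta^\flat=\bar\eta-u\,\bar\eta(\pi).$$
Its differential is written $X\mapsto X^\flat$.

**Lemma 2.1.1.** *(a) A loop or path in $G$ or $\mathfrak g$ that is trivial and flat on a closed set $S$ is a limit of loops or paths whose supports lie in its own support and miss $S$.*

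*(b) In the Lie algebra of $\Omega_{(a,a')}G$, $P_a$ or $P$, the closed span of all brackets is the space of elements with values in $[\mathfrak g,\mathfrak g]$. If $\mathfrak g$ is perfect, homomorphisms from these groups to abelian Lie groups are therefore trivial on the identity component.*

*Proof.* (a) Choose functions $\rho_\varepsilon$ that vanish near $S$, equal $1$ outside its $\varepsilon$-neighbourhood, and have $j$-th derivative $O(\varepsilon^{-j})$. Near $S$, multiply the map by $\rho_\varepsilon$ in an exponential chart. Taylor's formula gives convergence as $\varepsilon\to0$.

(b) We have $\varphi[x,y]=[\varphi x,\rho y]$ whenever $\rho\varphi=\varphi$. By (a), the functions $\varphi$ for which such a cut-off $\rho$ is available are dense. ∎

### 2.2 Cocycles and levels

We write $\mathbf e(s)=\exp(2\pi is)$, which identifies the Lie algebra of $\mathrm U(1)$ with $\mathbb R$. Central extensions are always by $\mathrm U(1)$ and locally trivial. Their isomorphism classes form a group under $\otimes$.

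Let $E$ be a central extension of a Lie group $\Gamma$. A linear splitting of its Lie algebra determines a 2-cocycle $\omega$ and functionals $\theta_\gamma$ by
$$[(X,r),(Y,s)]=([X,Y],\omega(X,Y)),\qquad \mathrm{Ad}_{\tilde\gamma}(Y,s)=(\mathrm{Ad}_\gamma Y,s+\theta_\gamma(Y)),$$
where $\tilde\gamma$ is any lift of $\gamma$. The derivative of $\theta$ at the identity is $\omega$, and
$$\theta_{\gamma\eta}=\theta_\eta+\theta_\gamma\circ\mathrm{Ad}_\eta,\qquad \theta_{\exp X}(Y)=\int_0^1\omega(X,\mathrm{Ad}_{\exp sX}Y)\,ds. \tag{2.2.1}$$
In particular, $\omega$ determines $\theta$ on the identity component. For commuting $\gamma,\eta$ we put $c(\gamma,\eta)=\tilde\gamma\tilde\eta\tilde\gamma^{-1}\tilde\eta^{-1}\in\mathrm U(1)$. This is multiplicative in each variable, and
$$c(\gamma,\exp Y)=\mathbf e(\theta_\gamma(Y))\qquad\text{if }\mathrm{Ad}_\gamma Y=Y. \tag{2.2.2}$$

A bihomomorphism $\sigma:\Gamma\times\Gamma\to\mathrm U(1)$ defines a central extension $\Gamma\times\mathrm U(1)$, with product $(\gamma,z)(\eta,w)=(\gamma\eta,\sigma(\gamma,\eta)zw)$. In this extension, conjugation by a lift of $\gamma$ is
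$$(\eta,w)\mapsto\big(\gamma\eta\gamma^{-1},\ \sigma(\gamma,\eta)\sigma(\eta,\gamma)^{-1}w\big). \tag{2.2.3}$$

For an invariant symmetric bilinear form $\kappa$ we put
$$\omega_\kappa(X,Y)=\int\kappa(X,Y'),\qquad \theta^\kappa_\gamma(Y)=-\int\kappa(\gamma^{-1}\gamma',Y).$$
Then $\theta^\kappa$ satisfies the first identity in (2.2.1) and has derivative $\omega_\kappa$.

Let $K$ be the maximal compact subgroup used to define $\Lambda$, and let $K_1$ be the universal cover of $[K,K]$. If $\mu$ is the coroot of a root $\alpha$, invariance under the corresponding reflection gives $\kappa(\lambda,\mu)=\frac12\alpha(\lambda)\kappa(\mu,\mu)$. So it suffices to test the level condition on coroots. Moreover, a level satisfies $\kappa(\Lambda,\Lambda_0)\subset\mathbb Z$, which shows that $q_\kappa$ is well defined.

We use three known facts.

**(F1)** Let $\Gamma$ be a connected, simply connected Fréchet Lie group. A 2-cocycle belongs to a central extension of $\Gamma$ if and only if its periods over $\pi_2(\Gamma)$ are integers. Every isomorphism between the Lie algebra extensions of two central extensions integrates to a unique isomorphism. See [Ne, Thm. 7.12] and [TL, §3.1].

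**(F2)** The periods of $\omega_\kappa$ on $L\tilde G$, or equivalently on $H_0$, are integers if and only if $\kappa$ is a level. For $K_1$ this is [PS, Thm. 4.4.1]. The general case follows because $K_1\to\tilde G$ is a homotopy equivalence.

**(F3)** Central extensions of a finitely generated abelian group are classified by their commutators, and every alternating bihomomorphism occurs.

### 2.3 Standard extensions

A central extension of $\Omega G$ or $H$ is *standard of level $\kappa$* if $\theta=\theta^\kappa$ for some splitting. By (F1) and (F2), $\kappa$ is then indeed a level.

**Lemma 2.3.1.** *For a standard extension of level $\kappa$ there is a bihomomorphism $b:\Pi\times\Pi\to\mathrm U(1)$ with $c(\gamma,\eta)=b([\gamma],[\eta])$ whenever $\gamma$ precedes $\eta$. It satisfies*
$$b([\lambda],[\mu])=c(\gamma_\lambda,\gamma_\mu)\,\mathbf e\big(\tfrac12\kappa(\lambda,\mu)\big), \tag{2.3.1}$$
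*and in particular $b(p,p)=q_\kappa(p)$. The pair $(\kappa,b)$ determines the extension up to isomorphism.*

*Proof.* Since $\theta^\kappa_\gamma(Y)=0$ when $\gamma$ and $Y$ lie on different sides of a point $a$, the pairing $c$ between the two sides is locally constant in each variable. So it depends only on homotopy classes. It does not depend on $a$, because every class has a representative in any given interval. We have $\eta_\mu=\gamma_\mu\exp((v-u)\mu)$ and $\theta^\kappa_{\gamma_\lambda}((v-u)\mu)=\frac12\kappa(\lambda,\mu)$, so (2.2.2) gives (2.3.1).

The quotient of two extensions with the same $(\kappa,b)$ has $\theta=0$ and $b=1$. By (F1) it has a unique homomorphic section over the identity component with differential $Y\mapsto(Y,0)$. Uniqueness makes this section equivariant under conjugation. Dividing by its image shows that the extension is pulled back from an extension of $\Pi$. That extension has commutator $b=1$, so it is trivial by (F3). ∎

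We call $b$ *skew* if $b(p,p')b(p',p)=1$ for all $p,p'$.

**Proposition 2.3.2.** *Let $\kappa$ be a level and $b$ a bihomomorphism with $b(p,p)=q_\kappa(p)$ for all $p$. Then there is a standard extension $E_{\kappa,b}$ of $\Omega G$ with these invariants. If $b$ is skew, it is the restriction of a central extension of $LG$.*

*Proof.* Let $\mathcal L$ be the group of smooth maps $\gamma:\mathbb R\to\tilde G$ with $\gamma(s+2\pi)\gamma(s)^{-1}\in\Pi$. Its identity component is $L\tilde G$, and $\mathcal L/\Pi=LG$. Lifting based loops embeds $\Omega G$ in $\mathcal L$.

Let $N$ be the central extension of $L\tilde G$ with cocycle $\omega_\kappa$. For $\gamma\in\mathcal L$ we have
$$\omega_\kappa(\mathrm{Ad}_\gamma X,\mathrm{Ad}_\gamma Y)=\omega_\kappa(X,Y)+\theta^\kappa_\gamma([X,Y]).$$
By (F1), the map $(Y,s)\mapsto(\mathrm{Ad}_\gamma Y,s+\theta^\kappa_\gamma(Y))$ therefore integrates to an automorphism $A_\gamma$ of $N$. By uniqueness, $A$ is an action, and on $L\tilde G$ it is the conjugation action.

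Let $\lambda\in\Lambda$ and $\mu\in\Lambda_0$. The loop $\eta_\mu$ lies in the identity component of $\Omega_{(\pi/2,\pi)}G$. Over that component $A_{\gamma_\lambda}$ has identity differential, so it fixes the lifts of $\eta_\mu$. Since $\gamma_\mu=\eta_\mu\exp((u-v)\mu)$, we obtain
$$A_{\gamma_\lambda}(\tilde\gamma_\mu)=\mathbf e\big(-\tfrac12\kappa(\lambda,\mu)\big)\,\tilde\gamma_\mu. \tag{2.3.2}$$

By hypothesis, $\epsilon(\lambda,\mu)=b([\lambda],[\mu])\,\mathbf e(-\frac12\kappa(\lambda,\mu))$ is an alternating bihomomorphism on $\Lambda$. Let $\hat\Lambda$ be the central extension with commutator $\epsilon$. By (2.3.2) and (F3), its restriction $\hat\Lambda_0$ to $\Lambda_0$ has a $\mathrm U(1)$-equivariant homomorphism $j:\hat\Lambda_0\to N$ covering $\mu\mapsto\gamma_\mu$.

Form $N\rtimes\hat\Lambda$ using the automorphisms $A_{\gamma_\lambda}$. The elements $(j(m)^{-1},m)$ form a subgroup that commutes with $N$. By (2.3.2), it is normalized by $\hat\Lambda$. The quotient $\hat{\mathcal L}$ is a central extension of $\mathcal L$ that contains $N$ as an open subgroup. It has $\theta=\theta^\kappa$ and $c(\gamma_\lambda,\gamma_\mu)=\epsilon(\lambda,\mu)$. By (2.3.1), its restriction to $\Omega G$ has invariants $(\kappa,b)$.

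Now let $b$ be skew. Polarizing $b(p,p)=q_\kappa(p)$ shows that $\kappa(\Lambda,\Lambda)\subset\mathbb Z$. The constant loops lift to a homomorphism $\tilde G\to N$ with differential $x\mapsto(x,0)$. It sends $p=[\mu]\in\Pi$ to $\exp(\mu,0)$. This element commutes with $N$, because $A_p=\mathrm{id}$. Conjugation by a lift of $\gamma_\lambda$ multiplies it by $\mathbf e(-\kappa(\lambda,\mu))=1$. So $\Pi$ lifts to a discrete central subgroup of $\hat{\mathcal L}$, and the quotient is the required extension of $LG$. ∎

We also write $E_{\kappa,b}$ for the restriction to $H$.

### 2.4 The structure of arbitrary extensions

A *relative cocycle* is a bilinear map $f:\mathfrak p\times\mathfrak h\to\mathbb R$ that is alternating on $\mathfrak h\times\mathfrak h$ and satisfies
$$f([X,Y],Z)=f(X,[Y,Z])-f(Y,[X,Z]) \tag{2.4.1}$$
for $X,Y\in\mathfrak p$ and $Z\in\mathfrak h$. We identify $Z^1(\mathfrak g,\mathfrak g^*)$ with the space of bilinear forms on $\mathfrak g$ that satisfy the same identity. The coboundaries are the forms $\xi([x,y])$ with $\xi\in\mathfrak g^*$. For an alternating form $F$ we put
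$$\partial F(X,Y,Z)=F([X,Y],Z)+F([Y,Z],X)+F([Z,X],Y).$$

**Lemma 2.4.1.** *Let $f$ be a relative cocycle. The symmetric form defined by $\kappa(x,x)=2f(ux,(v-u)x)$ is invariant. There is a 2-cocycle $\omega$ on $\mathfrak p$ with $\omega(ux,vy)=0$ for all $x,y\in\mathfrak g$, and with $f=\omega+\omega_\kappa$ on $\mathfrak p\times\mathfrak h$.*

*Proof.* Since $\mathfrak p=\mathfrak h\oplus u\mathfrak g$, we can extend $f$ to an alternating form $F$ on $\mathfrak p$. By (2.4.1), $\partial F$ vanishes if one argument lies in $\mathfrak h$. So $\partial F=\mathrm{ev}^*\nu$ for an alternating 3-form $\nu$ on $\mathfrak g$, where $\mathrm{ev}$ is evaluation at $\pi$. Put $B(x,y)=F(ux,vy)$. Then $\kappa(x,y)=B(x,y)+B(y,x)$.

Let $\varphi=u^2-u$, and choose $\rho$ supported in $(0,\pi/2)$ with $\rho\varphi=\varphi$. Then $0=\partial F(\varphi x,\rho y,vz)=F(\varphi[x,y],vz)$. Hence
$$\nu(x,y,z)=\partial F(ux,uy,vz)=B([x,y],z)-B(x,[y,z])+B(y,[x,z]). \tag{2.4.2}$$
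Setting $z=x$ gives $\kappa([x,y],x)=0$. By polarization, $\kappa$ is invariant.

Write $B=\frac12\kappa+\beta$ with $\beta$ alternating. Then (2.4.2) becomes $\nu=-\frac12\kappa([\cdot,\cdot],\cdot)+\partial\beta$. The alternating form
$$F_\kappa(X,Y)=\int\kappa(X,Y')-\tfrac12\kappa(X(\pi),Y(\pi))$$
satisfies $\partial F_\kappa=-\frac12\mathrm{ev}^*\kappa([\cdot,\cdot],\cdot)$ and $F_\kappa(ux,vy)=\frac12\kappa(x,y)$. So $\omega=F-F_\kappa-\mathrm{ev}^*\beta$ has the required properties. ∎

Let $\mathfrak h_c\subset\mathfrak h$ be the dense subspace of elements with compact support in $(0,\pi)$. A cocycle on $\mathfrak h$ is *local* if it vanishes on pairs in $\mathfrak h_c$ with disjoint supports.

**Lemma 2.4.2.** *(a) A local cocycle $\omega$ extends to a continuous bilinear map $f$ on $C^\infty([0,\pi],\mathfrak g)\times\mathfrak h$ that satisfies (2.4.1). For $Y\in\mathfrak h_c$ it is given by $f(X,Y)=\omega(\rho X,Y)$, where $\rho$ is any cut-off in $(0,\pi)$ equal to $1$ near the support of $Y$.*

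*(b) Every cocycle on $\mathfrak h$ extends to a relative cocycle. If $\mathfrak g$ is perfect, every cocycle is local.*

*Proof.* (a) Let $\|\cdot\|_k$ be the $C^k$-norm, and choose $k$ with $|\omega(X,Y)|\le C\|X\|_k\|Y\|_k$. Take a locally finite dyadic partition of unity $(\phi_n)_{n\ge0}$ on $(0,\pi)$. Thus $\phi_n$ has compact support within distance $O(2^{-n})$ of $\{0,\pi\}$, and $\|\phi_n\|_j=O(2^{nj})$. Take cut-offs $\rho_n$ with the same bounds, equal to $1$ near the support of $\phi_n$. Since $Y\in\mathfrak h$ vanishes to infinite order at both ends,
$$\|\rho_nX\|_k\le C2^{nk}\|X\|_k,\qquad \|\phi_nY\|_k\le C2^{-n(k+1)}\|Y\|_{2k+1}.$$
So $f(X,Y)=\sum_n\omega(\rho_nX,\phi_nY)$ converges and is continuous. For $Y\in\mathfrak h_c$, locality gives the stated formula. For $Z\in\mathfrak h_c$, identity (2.4.1) is the cocycle identity for $\rho X,\rho Y,Z$. By density, (2.4.1) holds in general and $f$ extends $\omega$.

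(b) Let $\varphi x,Y\in\mathfrak h_c$ have disjoint supports. Choose $\rho$ with $\rho\varphi=\varphi$ and $\rho Y=0$. Then
$$\omega(\varphi[x,y],Y)=\partial\omega(\varphi x,\rho y,Y)=0.$$
So on pairs with disjoint supports, $\omega(X,Y)$ depends only on $\bar X$ and $\bar Y$. This proves the second claim.

Let $j:\mathfrak a\to\mathfrak g$ be a linear section. The form $\omega_0(X,Y)=\omega(jX^\flat,jY^\flat)$ vanishes on brackets, so it is a cocycle on $\mathfrak p$. The difference $\omega-\omega_0$ is local on $\mathfrak h$, and (a) applies to it. ∎

One more family of extensions is needed. Let $\ell:\Pi\to\mathfrak h_{\rm ab}^*$ be a homomorphism into the continuous dual. Let $F_\ell$ be the central extension of $H$ defined by the bihomomorphism $\sigma(\gamma,\eta)=\mathbf e(\ell_{[\gamma]}(\eta^\flat))$. By (2.2.3), it has
$$\theta_\gamma(Y)=\ell_{[\gamma]}(\bar Y),\qquad c(\gamma,\eta)=\mathbf e\big(\ell_{[\gamma]}(\eta^\flat)-\ell_{[\eta]}(\gamma^\flat)\big). \tag{2.4.3}$$

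**Theorem 2.4.3.** *Every central extension of $H$ is isomorphic to*
$$\hat P|_H\otimes F_\ell\otimes E_{\kappa,b}$$
*for some central extension $\hat P$ of $P$ and some $\ell,\kappa,b$ as above.*

*Proof.* By Lemmas 2.4.2 and 2.4.1, the cocycle of the extension is $\omega|_{\mathfrak h}+\omega_\kappa$, with $\omega$ a cocycle on $\mathfrak p$. Since $P$ is contractible, $\omega$ integrates to an extension $\hat P$. After dividing by $\hat P|_H$, we may assume that the cocycle is $\omega_\kappa$.

Then $\ell_\gamma=\theta_\gamma-\theta^\kappa_\gamma$ satisfies the first identity in (2.2.1) and vanishes on $H_0$. For $\eta\in H_0$ this gives $\ell_{\eta\gamma}=\ell_\gamma$ and $\ell_{\gamma\eta}=\ell_\gamma\circ\mathrm{Ad}_\eta$. As $H_0$ is normal, $\ell_\gamma$ depends only on $[\gamma]$ and is $H_0$-invariant. Hence it vanishes on brackets, and by Lemma 2.1.1(b) it factors through $\mathfrak h_{\rm ab}$. The adjoint action on $\mathfrak h_{\rm ab}$ is trivial, so $\ell$ is a homomorphism. Dividing by $F_\ell$ leaves a standard extension, and Lemma 2.3.1 finishes the proof. ∎

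### 2.5 When disjoint commutativity is automatic

Precisely, an extension is *disjoint commutative* if $c(\gamma,\eta)=1$ whenever the sets $\{\gamma\ne e\}$ and $\{\eta\ne e\}$ are disjoint.

**Lemma 2.5.1.** *It suffices to check this for loops supported in disjoint closed intervals. For $\Omega G$ and $H$, it suffices to check it when $\gamma$ precedes $\eta$.*

*Proof.* The loop $\gamma$ is trivial and flat on the support of $\eta$. By Lemma 2.1.1(a) and continuity of $c$, we may assume that the supports are disjoint. In the based case we may also assume that they miss the end points. Then $\gamma$ and $\eta$ are finite products of loops supported in pairwise disjoint closed intervals. ∎

We call a bihomomorphism $b$ on $\Pi$ *admissible* if $p\mapsto b(p,p)$ belongs to $Q(G)$.

**Proposition 2.5.2.** *Let $\mathfrak g$ be perfect, and let $E$ be a central extension of $\Omega G$ or $LG$. There is an admissible $b$ with $c(\gamma,\eta)=b([\gamma],[\eta])$ whenever $\gamma$ precedes $\eta$. The extension is disjoint commutative if and only if $b=1$. For $\Omega G$, every admissible $b$ occurs. For $LG$, exactly the skew admissible $b$ occur.*

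*Proof.* By Lemma 2.1.1(b), the commutator pairing between disjoint intervals depends only on homotopy classes. This defines $b$. We compute it on $H$ using Theorem 2.4.3, where now $\ell=0$. The factor $\hat P$ contributes nothing: for $\gamma\in\Omega_{(0,a)}G$, its commutator $c(\gamma,\cdot)$ is a character of $P_a$, and hence trivial. So $b$ is admissible by Lemma 2.3.1.

In the case of $LG$, let $\gamma,\eta$ be supported in disjoint closed intervals. A small simultaneous rotation does not change $c(\gamma,\eta)$, so no rotation does. After a suitable rotation $\gamma$ precedes $\eta$, and after another one $\eta$ precedes $\gamma$. Thus
$$c(\gamma,\eta)=b([\gamma],[\eta])=b([\eta],[\gamma])^{-1},$$
and $b$ is skew. The remaining claims follow from Lemma 2.5.1 and Proposition 2.3.2. ∎

**Lemma 2.5.3.** *All admissible $b$ are trivial if and only if $\Pi$ is cyclic and $Q(G)$ is trivial. All skew admissible $b$ are trivial if and only if $\Pi$ is cyclic and $Q(G)$ has no element of order two.*

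*Proof.* The group $\Pi$ is finitely generated and abelian. If it is not cyclic, it carries a non-trivial alternating bihomomorphism. This is skew, and admissible with $\kappa=0$.

Let $\Pi$ be generated by $p$. Since $q_\kappa(p^n)=q_\kappa(p)^{n^2}$, evaluation at $p$ embeds $Q(G)$ in $\mathrm U(1)$. A bihomomorphism is determined by $z=b(p,p)$. It is admissible if and only if $z\in Q(G)$, and skew if and only if $z=\pm1$. If $p$ has infinite order, every $z$ occurs, and we are done.

If $p$ has order $m$, exactly the $m$-th roots of unity occur. The identities $q_\kappa(p^m)=1$ and $q_\kappa(p^{m+1})=q_\kappa(p)$ show that $z^{m^2}=z^{2m}=1$ for all $z\in Q(G)$. So if $-1\in Q(G)$, then $m$ is even and $z=-1$ occurs. Otherwise $Q(G)$ has odd order, and all its elements are $m$-th roots of unity. Both claims follow. ∎

*Proof of Theorem 1.1.* If $\mathfrak g$ is perfect, combine Proposition 2.5.2 and Lemma 2.5.3.

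Otherwise choose $0\ne\xi\in\mathfrak a^*$. For each $s$, the map $h_s(\gamma)=\xi(\gamma(s)^{-1}\gamma'(s))$ is a homomorphism $LG\to\mathbb R$. Consider the extension defined by $\sigma(\gamma,\eta)=\mathbf e(h_1(\gamma)h_2(\eta))$. For $\gamma$ supported near $1$ and $\eta$ supported near $2$, we have $c(\gamma,\eta)=\sigma(\gamma,\eta)$, which takes non-trivial values. So neither this extension nor its restriction to $\Omega G$ is disjoint commutative. ∎

In [LW1, §2.4] it is asked whether, for semisimple $G$, every skew bihomomorphism on $\Pi$ arises from an extension of $LG$ modulo alternating ones. The map $b\mapsto(p\mapsto b(p,p))$ identifies the quotient of skew by alternating bihomomorphisms with $\mathrm{Hom}(\Pi,\{\pm1\})$. Proposition 2.5.2 therefore gives the answer.

**Corollary 2.5.4.** *If $\mathfrak g$ is perfect, the classes that arise form the subgroup $Q(G)\cap\mathrm{Hom}(\Pi,\{\pm1\})$. This subgroup can be proper: for $G=\mathrm{SU}(8)/\mathbb Z_2$ it is trivial.*

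The last claim is read off from the following example.

**Example 2.5.5.** Let $G$ be compact and simple, with $\Pi$ generated by $[\lambda]$. The levels are the integer multiples of the basic inner product. So $Q(G)$ is generated by $\mathbf e(h)$, where $h=\frac12\langle\lambda,\lambda\rangle$. The values are:

| $G$ | $h$ |
|---|---|
| $\mathrm{SU}(n)/\mathbb Z_m$ | $n(m-1)/(2m^2)$ |
| $\mathrm{SO}(n)$, $n\ge5$ | $1/2$ |
| $\mathrm{Sp}(n)/\mathbb Z_2$ and the half-spin groups $\mathrm{Spin}(4n)/\mathbb Z_2$ | $n/4$ |
| $\mathrm{Spin}(4n+2)/\mathbb Z_4$ | $(2n+1)/8$ |
| $E_6/\mathbb Z_3$ | $2/3$ |
| $E_7/\mathbb Z_2$ | $3/4$ |

Disjoint commutativity is automatic for $LG$ exactly when $h$ has odd denominator, and for $\Omega G$ exactly when $h\in\mathbb Z$. For $\mathrm{PSU}(3)$, it is automatic for free loops but not for based loops.

## 3 Crossed modules from loop group extensions

Section 3.1 introduces a twisted version of the canonical action. In Section 3.2 we show that it accounts for all extensions that admit an action. Sections 3.3 and 3.4 treat fusion factorizations and the classification.

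### 3.1 Crossed modules over the path group

Let $E$ be a central extension of $H$, and let $t:E\to H\subset P$ be the projection. A *crossed module action* is a smooth action $\alpha$ of $P$ on $E$ by automorphisms, such that
$$t(\alpha_\eta\Phi)=\eta\,t(\Phi)\,\eta^{-1},\qquad \alpha_{t(\Psi)}\Phi=\Psi\Phi\Psi^{-1}.$$
The second condition is the Peiffer identity. Since $P$ is connected, it acts trivially on $\mathrm U(1)$, so the crossed module is automatically central.

From now on a *crossed module* is a pair $\mathcal X=(E,\alpha)$ of this kind. Isomorphisms are equivariant isomorphisms of central extensions, and the isomorphism classes form a group under $\otimes$. A central extension $\hat P$ of $P$ gives a *split* crossed module $\mathcal S(\hat P)$, namely $\hat P|_H$ with the conjugation action.

Let $\Phi$ lie over $\gamma\in\Omega_{(0,a)}G$, and let $\eta\in P_a$. Then $\gamma$ and $\eta$ commute, and
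$$C(\gamma,\eta)=\Phi\,\alpha_\eta(\Phi)^{-1}\in\mathrm U(1) \tag{3.1.1}$$
defines a bihomomorphism on $\Omega_{(0,a)}G\times P_a$. By the Peiffer identity it extends $c$. So an extension that admits an action is weakly disjoint commutative.

For $\eta\in P$, let $\eta\cup\eta\in\Omega G$ be the loop that runs through $\eta$ and then back. The canonical action of [LW1] is conjugation by a lift of this loop. We twist it as follows. Let $(\kappa,\chi)\in\mathcal D(G)$. Then $\kappa$ is a level, and $b_\chi(p,p')=\mathbf e(\chi_p(p'))$ satisfies $b_\chi(p,p)=q_\kappa(p)$. For $\Phi\in E_{\kappa,b_\chi}$ over $\gamma\in H$ we put
$$\alpha_\eta(\Phi)=\mathbf e\big(-\chi_{[\gamma]}([\eta])\big)\cdot\widetilde{\eta\cup\eta}\cdot\Phi\cdot\widetilde{\eta\cup\eta}^{\,-1}. \tag{3.1.2}$$

**Lemma 3.1.1.** *Formula (3.1.2) defines a crossed module $\mathcal X_{\kappa,\chi}$. It has $C(\gamma,\eta)=\mathbf e(\chi_{[\gamma]}([\eta]))$.*

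*Proof.* The scalar factor is a bihomomorphism on $H\times P$ that depends on $\gamma$ only through $[\gamma]$. So $\alpha$ is a smooth action by automorphisms covering conjugation.

If $\eta\in H$, then $\eta\cup\eta=\eta\check\eta$, where $\check\eta(s)=\eta(2\pi-s)$ has class $[\eta]^{-1}$. Since $\gamma$ precedes $\check\eta$, conjugation by a lift of $\check\eta$ multiplies $\Phi$ by $c(\gamma,\check\eta)^{-1}=b_\chi([\gamma],[\eta])$. This cancels the scalar factor and proves the Peiffer identity.

If $\gamma\in\Omega_{(0,a)}G$ and $\eta\in P_a$, then $\gamma$ precedes the contractible loop $\eta\cup\eta$. So only the scalar factor contributes to $C$. ∎

### 3.2 Existence and uniqueness of actions

Weak disjoint commutativity is preserved by tensor products and inverses, and it holds for every $\hat P|_H$. We call $\ell$ *extendable* if, for each $X\in\mathfrak h_{\rm ab}$, the homomorphism $p\mapsto\ell_p(X)$ extends to a homomorphism $\tilde G\to\mathbb R$.

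**Lemma 3.2.1.** *(a) If $F_\ell\otimes E_{\kappa,b}$ is weakly disjoint commutative, then $\ell$ is extendable.*

*(b) If $\ell$ is extendable, then $F_\ell$ is the restriction of a central extension of $P$.*

*(c) If $E_{\kappa,b}$ is weakly disjoint commutative, then $b=b_\chi$ for some $\chi$ with $(\kappa,\chi)\in\mathcal D(G)$.*

*Proof.* (a) Let $X\in\Omega_{(0,a)}\mathfrak g$, and let $C$ be an extension of $c$ to $\Omega_{(0,a)}G\times P_a$. Then $C(\exp sX,\eta)=\mathbf e(sD(\eta))$ for a homomorphism $D:P_a\to\mathbb R$. By (2.4.3), $D(\eta)=-\ell_{[\eta]}(\bar X)$ for closed $\eta$. So $D$ vanishes on contractible loops, and it descends to $\tilde G$. This gives the required extension for $\bar X$.

As $a$ varies, these $\bar X$ are dense in $\mathfrak h_{\rm ab}$. The image of $\mathfrak a^*$ is closed in the finite-dimensional space $\mathrm{Hom}(\Pi,\mathbb R)$, so the claim follows for all elements of $\mathfrak h_{\rm ab}$.

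(b) Choose a linear right inverse of $\mathfrak a^*\to\mathrm{Hom}(\Pi,\mathbb R)$ on its image. It yields a continuous linear map $X\mapsto\xi_X\in\mathfrak a^*$ with $\xi_X(p)=\ell_p(X)$. The bihomomorphism $\mathbf e(\xi_{\eta^\flat}([\gamma]))$ is defined on $P\times P$, and it extends the one defining $F_\ell$.

(c) Fix $a$ and an extension $C$ of $c$. Each character $C(\gamma,\cdot)$ of $P_a$ is trivial on contractible loops. So $C(\gamma,\eta)=\mathbf e(\zeta_\gamma([\eta]))$ for a homomorphism $\zeta:\Omega_{(0,a)}G\to\mathfrak a^*$. If $\gamma$ lies in the identity component and $p\in\Pi$, then $\zeta_\gamma(p)$ is an integer. By connectedness it is zero.

Let $r$ be a linear projection of $\mathfrak a$ onto the span of the image of $\Pi$. Then $\chi_{[\gamma]}=\zeta_\gamma\circ r$ is well defined, and $b=b_\chi$. The identity $b(p,p)=q_\kappa(p)$ says that $(\kappa,\chi)\in\mathcal D(G)$. ∎

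*Proof of Theorem 1.2.* Necessity was shown in (3.1.1). Let $E$ be weakly disjoint commutative. By Theorem 2.4.3 and Lemma 3.2.1, $E\cong\hat P|_H\otimes E_{\kappa,b_\chi}$ for some $\hat P$ and some $(\kappa,\chi)\in\mathcal D(G)$. So $E$ underlies the crossed module $\mathcal S(\hat P)\otimes\mathcal X_{\kappa,\chi}$.

If $\mathfrak g$ is perfect, $P_a$ has no non-trivial characters. By Lemma 2.5.1, the two notions of disjoint commutativity then coincide.

For uniqueness, we first observe that every character of $H$ is invariant under conjugation by $P$. Indeed, on a loop whose support misses $\pi$, conjugation by a path agrees with conjugation by some loop, and loops of this kind are dense.

Two actions are related by $\alpha'_\eta(\Phi)=\tau(\eta,t(\Phi))\,\alpha_\eta(\Phi)$, where each $\tau(\eta,\cdot)$ is a character of $H$. By the observation, $\tau$ is also multiplicative in $\eta$. By the Peiffer identity, it is trivial for $\eta\in H$. So $\tau$ is a bihomomorphism $G\times H\to\mathrm U(1)$. Conversely, every such bihomomorphism turns an action into an action.

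If $[G,G]$ is dense, $G$ has no non-trivial characters, so $\tau=1$. Otherwise let $\psi$ be a non-trivial character of $G$. If $\psi=\mathbf e\circ h$ for a homomorphism $h:G\to\mathbb R$, put $\tau(g,\gamma)=\mathbf e\big(h(g)h(\gamma(1))\big)$. If not, $\psi$ is non-zero on $\pi_1(G)$, and we put $\tau(g,\gamma)=\psi(g)^{\deg(\psi\circ\gamma)}$. In both cases $\tau\ne1$. ∎

*Proof of Corollary 1.3.* By Theorem 2.4.3 and Lemmas 3.1.1 and 3.2.1, all extensions admit actions if and only if every $\ell$ is extendable and every admissible $b$ has the form $b_\chi$.

The kernel of $\tilde G\to\mathfrak a$ is the simply connected group $[\tilde G,\tilde G]$. So (i) says that $\Pi$ embeds as a discrete subgroup of $\mathfrak a$. Equivalently, $\Pi$ is torsion-free and every homomorphism $\Pi\to\mathbb R$ extends to $\mathfrak a$. In that case every $\ell$ is extendable. Also, every $b$ lifts to a real bilinear form on $\Pi$, and hence has the form $b_\chi$. In case (ii) we have $\ell=0$, and $b=1$ by Lemma 2.5.3.

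Conversely, suppose that all extensions admit actions. We distinguish three cases.

- If $\mathfrak a=0$, every admissible $b$ is trivial, and Lemma 2.5.3 gives (ii).
- Suppose that $\Pi$ has torsion. We have $b_\chi(p,\cdot)=1$ for torsion elements $p$. If $\Pi$ were not cyclic, it would have a direct summand $\mathbb Z/m\oplus\mathbb Z/m'$ with $m>1$ and $m\mid m'$, where $m'=0$ is allowed. An alternating bihomomorphism pairing the two generators non-trivially would give a contradiction. So $\Pi$ is finite cyclic, every admissible $b$ is trivial, and (ii) holds.
- If $\mathfrak a\ne0$ and $\Pi$ is torsion-free, extendability of all $\ell$ shows that every homomorphism $\Pi\to\mathbb R$ extends. So (i) holds. ∎

### 3.3 Fusion factorizations

A *fusion factorization* of a central extension $E$ of $\Omega G$ is a homomorphism $P\to E$ covering $\eta\mapsto\eta\cup\eta$. By (F1), one exists if and only if the pulled-back cocycle on $\mathfrak p$ is a coboundary.

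For $B\in Z^1(\mathfrak g,\mathfrak g^*)$ we put
$$\omega^B(X,Y)=\int_0^\pi\big(B(X,Y')-B(Y,X')\big). \tag{3.3.1}$$
This is a 2-cocycle. Indeed, in the integrand of $\partial\omega^B(X,Y,Z)$, the terms containing $Z'$ add up to
$$B([X,Y],Z')-B(X,[Y,Z'])+B(Y,[X,Z'])=0,$$
and likewise for $X'$ and $Y'$. We note that $\omega^B(ux,vy)=B(x,y)$.

**Proposition 3.3.1.** *If $H^1(\mathfrak g,\mathfrak g^*)=0$, then every 2-cocycle $\omega$ on $\mathfrak p$ is a coboundary.*

*Proof.* The Lie algebra $\mathfrak g$ is perfect, since otherwise $\xi\otimes\xi$ with $0\ne\xi\in\mathfrak a^*$ would be a non-trivial 1-cocycle. Write $\mathfrak p=\mathcal A\otimes\mathfrak g$, and let $\mathcal A_c\subset\mathcal A$ be the dense subalgebra of functions that vanish near $0$. As in Lemma 2.4.2(b), $\omega$ vanishes on pairs in $\mathcal A_c\otimes\mathfrak g$ with disjoint supports.

For $\varphi\in\mathcal A_c$ put $B_\varphi(x,y)=\omega(\rho x,\varphi y)$, where $\rho\in\mathcal A_c$ equals $1$ near the support of $\varphi$. This does not depend on $\rho$. It is continuous in $\varphi$: use a partition of unity, Lemma 2.4.2(a) near $0$, and a fixed $\rho$ away from $0$.

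The cocycle identity for $\rho x,\rho y,\varphi z$ shows that $B_\varphi\in Z^1(\mathfrak g,\mathfrak g^*)$. So $B_\varphi(x,y)=\xi_\varphi([x,y])$ for a unique $\xi_\varphi\in\mathfrak g^*$. The formula $\xi(\varphi y)=\xi_\varphi(y)$ defines a continuous functional on $\mathfrak p$. Subtracting the coboundary $\xi([\cdot,\cdot])$, we may assume that all $B_\varphi$ vanish.

Now the cocycle identity for $\rho z,\varphi x,\psi y$ says that the form $(x,y)\mapsto\omega(\varphi x,\psi y)$ is invariant. Hence $\omega(\varphi[x,y],\psi z)$ is alternating in $x,y,z$ and equals $\omega(\varphi z,\psi[x,y])$. Fix $x,y,z$, and put $k(\varphi,\psi)=\omega(\varphi[x,y],\psi z)$. Then $k$ is alternating, and the cocycle identity becomes
$$k(\varphi_1\varphi_2,\varphi_3)+k(\varphi_2\varphi_3,\varphi_1)+k(\varphi_3\varphi_1,\varphi_2)=0 .$$
By continuity, this holds on all of $\mathcal A$.

For $h\in\mathcal A$ and $m,n\ge1$, induction on $n$ gives $k(h^m,h^n)=n\,k(h^{m+n-1},h)$. The case $m=1$ gives $(n+1)k(h^n,h)=0$. So $k$ vanishes on polynomials in $h$ without constant term.

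Choose $h$ with $h'>0$ on $(0,\pi)$. The functions in $\mathcal A$ that are constant near both ends are dense, and they are smooth functions of $h$. By the Weierstrass theorem, polynomials in $h$ without constant term are dense in $\mathcal A$. Thus $k=0$. Since $\mathfrak g$ is perfect, $\omega=0$. ∎

*Proof of Theorem 1.4.* If $H^1(\mathfrak g,\mathfrak g^*)=0$, existence follows from Proposition 3.3.1.

Otherwise let $B$ represent a non-zero class. Formula (3.3.1) also defines a cocycle on the Lie algebra of the contractible group of flat based paths on $[0,2\pi]$. Integrate it, and restrict the resulting extension to $\Omega G$. The pull-back of this extension to $P$ has cocycle $\omega^B$. If $\omega^B=\xi([\cdot,\cdot])$, then $B(x,y)=\xi(v[x,y])$ is a coboundary, which is a contradiction.

As noted in [LW1, §3.3], the fusion factorizations of a given extension form a torsor under the character group of $P$. This group is trivial if $\mathfrak g$ is perfect. Otherwise it contains the non-trivial characters $\eta\mapsto\mathbf e(\xi([\eta]))$ with $0\ne\xi\in\mathfrak a^*$. ∎

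### 3.4 Classification of the crossed modules

As in [LW1], weak equivalences are described by reversible butterflies [AN]. Such a butterfly between $\mathcal X=(E,\alpha)$ and $\mathcal X'=(E',\alpha')$ is a Fréchet Lie group $M$ with two locally trivial extensions
$$E'\xrightarrow{i'}M\xrightarrow{r}P,\qquad E\xrightarrow{i}M\xrightarrow{r'}P .$$
One requires that $ri=t$ and $r'i'=t'$, and that conjugation by $m\in M$ induces $\alpha_{r(m)}$ on $E$ and $\alpha'_{r'(m)}$ on $E'$. We call $\mathcal X$ and $\mathcal X'$ *equivalent* if there is such a butterfly that induces the identity on $G$ and on $\mathrm U(1)$. This means that $\mathrm{ev}\circ r=\mathrm{ev}\circ r'$, and that $i(z)i'(z)=1$ for $z\in\mathrm U(1)$.

**Lemma 3.4.1.** *$\mathcal X$ and $\mathcal X'$ are equivalent if and only if $\mathcal X'\cong\mathcal X\otimes\mathcal S(\hat P)$ for some $\hat P$.*

*Proof.* Given $M$, the map $(r,r'):M\to P\times_GP$ is a central extension by $i'(\mathrm U(1))$. Local sections are obtained by correcting local sections of $r$ with elements of $E'$. Let $\hat P$ be the restriction to the diagonal. The images of $i$ and $i'$ commute, and $(\Phi,\Phi')\mapsto i(\Phi)i'(\Phi')$ induces an equivariant isomorphism $E^{-1}\otimes E'\to\hat P|_H$.

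Conversely, let $\mathcal X'=\mathcal X\otimes\mathcal S(\hat P)$. Put $M=(E'\rtimes\hat P)/\{(z^{-1},z)\}$ and
$$i'(\Phi')=[\Phi',1],\quad i(\Phi)=[(\Phi\otimes\hat\gamma)^{-1},\hat\gamma],\quad r[\Phi',\hat\eta]=\eta,\quad r'[\Phi',\hat\eta]=t'(\Phi')\eta .$$
Here $\hat\gamma\in\hat P$ is any lift of $t(\Phi)$. By the Peiffer identity, $i$ is a homomorphism whose image commutes with that of $i'$. The remaining conditions follow directly from the formulas. ∎

We now attach invariants to a crossed module $\mathcal X$. After a choice of splitting, $P$ acts on the Lie algebra of $E$ by $(Y,s)\mapsto(\mathrm{Ad}_\eta Y,s+\vartheta_\eta(Y))$. By the Peiffer identity, $\vartheta$ extends $\theta$. Its derivative $f$ is a relative cocycle, and (2.2.1) holds for $\vartheta$ and $f$.

Let $\kappa$ be the invariant form of Lemma 2.4.1. It does not depend on the splitting, because $ux$ and $(v-u)x$ commute. Next, take $a=\pi/2$ in (3.1.1), and define $\zeta_\gamma\in\mathfrak g^*$ by
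$$C(\gamma,\exp(vy))=\mathbf e(\zeta_\gamma(y))\qquad(y\in\mathfrak g).$$
By Lemma 2.1.1(b), $\zeta$ is a homomorphism $\Omega_{(0,\pi/2)}G\to\mathfrak a^*$, and it is trivial on loops coming from $K_1$. These include $\gamma_\mu$ for $\mu\in\Lambda_0$. So $\chi_{[\lambda]}=\zeta_{\gamma_\lambda}$ is a well-defined homomorphism $\Pi\to\mathfrak a^*$. Moreover,
$$\mathbf e(\chi_{[\lambda]}(\lambda))=c(\gamma_\lambda,\eta_\lambda)=c\big(\gamma_\lambda,\exp((v-u)\lambda)\big)=\mathbf e\big(f(u\lambda,(v-u)\lambda)\big)=\mathbf e\big(\tfrac12\kappa(\lambda,\lambda)\big).$$
Thus $I(\mathcal X):=(\kappa,\chi)$ lies in $\mathcal D(G)$. The map $I$ takes tensor products to sums.

For $B\in Z^1(\mathfrak g,\mathfrak g^*)$ we define $\delta B=(\kappa^B,\chi^B)$ by
$$\kappa^B(x,y)=B(x,y)+B(y,x),\qquad \chi^B_{[\lambda]}(y)=\int_0^1B(\lambda,\mathrm{Ad}_{\exp s\lambda}y)\,ds .$$
This vanishes if $B$ is a coboundary. The next proof shows in particular that $\delta B$ is a well-defined element of $\mathcal D(G)$.

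**Theorem 3.4.2.** *The map $I$ induces an isomorphism from the group of equivalence classes of crossed modules onto $\mathcal D(G)/\delta H^1(\mathfrak g,\mathfrak g^*)$. Its inverse is induced by $(\kappa,\chi)\mapsto\mathcal X_{\kappa,\chi}$.*

*Proof.* The crossed module $\mathcal X_{\kappa,\chi}$ has $f=\omega_\kappa$. Together with Lemma 3.1.1, this gives $I(\mathcal X_{\kappa,\chi})=(\kappa,\chi)$. By Lemma 3.4.1, it remains to show that $\mathcal X$ is split if and only if $I(\mathcal X)$ has the form $\delta B$.

Let $\hat P$ have cocycle $\omega$, and put $B(x,y)=\omega(ux,vy)$. By (2.4.2) with $\nu=0$, we have $B\in Z^1(\mathfrak g,\mathfrak g^*)$. The first invariant of $\mathcal S(\hat P)$ is $\kappa^B$. By (2.2.2), the second is $\chi_{[\lambda]}(y)=\theta_{\gamma_\lambda}(vy)$, and this equals $\chi^B_{[\lambda]}(y)$ by (2.2.1). So $I(\mathcal S(\hat P))=\delta B$. By (3.3.1), every $B$ occurs in this way. It therefore suffices to show that $I(\mathcal X)=0$ implies that $\mathcal X$ is split.

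Suppose that $I(\mathcal X)=0$. By Lemma 2.4.1, $f$ is the restriction of a cocycle $\omega$ on $\mathfrak p$ with $\omega(ux,vy)=0$. The corresponding split crossed module has invariants zero. Dividing by it, we may assume that $f=0$ and $\chi=0$. Then $\vartheta=0$, because $P$ is connected.

By (F1), there is a unique homomorphic section $j:H_0\to E$ with differential $Y\mapsto(Y,0)$. By uniqueness it is $P$-equivariant. So $E$ is equivariantly pulled back from the central extension $\hat\Pi=E/j(H_0)$ of $\Pi$.

The subgroup $H_0\subset P$ acts trivially on $\hat\Pi$, by the Peiffer identity. The paths $\exp(vy)$ also act trivially, since $\chi=0$ says that they fix the lifts of all $\gamma_\lambda$. These elements generate $P$, because $P/H_0=\tilde G$. Thus $P$ acts trivially on $\hat\Pi$. By the Peiffer identity $\hat\Pi$ is abelian, and by (F3) it is the trivial extension. Hence $\mathcal X$ is trivial. ∎

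## 4 Comparison with the canonical construction

For a disjoint commutative extension $E$ of $\Omega G$, let $X(E)$ be the canonical crossed module of [LW1]. Its action is (3.1.2) without the scalar factor. We locate these crossed modules in the classification, which completes the proof of Theorem 1.5.

**Proposition 4.1.** *The crossed modules $X(E)$ represent exactly the classes of the pairs $(\kappa,0)\in\mathcal D(G)$. If $G$ is semisimple or compact, every class contains exactly one such pair.*

*Proof.* Disjoint commutativity gives $C=1$ for $X(E)$, so its invariant $\chi$ vanishes. Conversely, if $(\kappa,0)\in\mathcal D(G)$, then $E_{\kappa,1}$ is disjoint commutative by Lemma 2.5.1, and $X(E_{\kappa,1})=\mathcal X_{\kappa,0}$.

If $G$ is semisimple, then $\mathfrak a=0$, and $H^1(\mathfrak g,\mathfrak g^*)=0$ by Whitehead's lemma. This proves the second claim in that case.

If $G$ is compact, then $\Pi\otimes\mathbb R=\mathfrak a$. So every $\chi$ extends to a bilinear form $B$ on $\mathfrak a$, which is a 1-cocycle with $\chi^B=\chi$. Hence every class contains a pair $(\kappa,0)$. If a 1-cocycle $B$ has $\chi^B=0$, then $\kappa^B(\lambda,\lambda)=2\chi^B_{[\lambda]}(\lambda)=0$ for all $\lambda\in\Lambda$. So $\kappa^B$ vanishes on the Lie algebra of a maximal torus, and therefore vanishes. This proves uniqueness. ∎

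The pairs $(\kappa,0)$ are the invariant forms with $\kappa(\lambda,\lambda)\in2\mathbb Z$ for all $\lambda\in\Lambda$. For compact $G$ they form the group $H^4(BG,\mathbb Z)$; see [He, §3]. For other groups, the twist in (3.1.2) can produce additional 2-groups.

**Example 4.2.** Let $G=\mathbb R\times\mathrm{SL}_2(\mathbb R)$. Then $\mathfrak a=\mathbb R$, and $\Lambda=\Pi=\mathbb Z\lambda$ with $\lambda\in\mathfrak{sl}_2(\mathbb R)$. Since $\bar\lambda=0$, the pair $(0,\chi)$ lies in $\mathcal D(G)$ for every $\chi\in\mathrm{Hom}(\Pi,\mathfrak a^*)\cong\mathbb R$.

By Whitehead's lemma, for every $B\in Z^1(\mathfrak g,\mathfrak g^*)$ there is a $\xi\in\mathfrak g^*$ with $B(x,y)=\xi([x,y])$ for $x\in\mathfrak{sl}_2(\mathbb R)$ and $y\in\mathfrak g$. Hence $\chi^B=0$. So the crossed modules $\mathcal X_{0,\chi}$ are pairwise inequivalent, and for $\chi\ne0$ none of them is equivalent to a canonical one.

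**Remark 4.3.** Theorem 1.5 classifies the 2-group extensions that can be presented over $P_eG$, not all 2-group extensions of $G$. The form $\nu$ in Lemma 2.4.1 represents, up to sign, the Kassel–Loday class of the crossed module in $H^3(\mathfrak g,\mathbb R)$. The lemma shows that this class is always represented by $\kappa([\cdot,\cdot],\cdot)$ for an invariant symmetric form $\kappa$. The same condition governs the existence of infinitesimal adjustments in [LW2].
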